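\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Invariant vector fields for arbitrary linear groups]{Gelfand-Fuchs cohomology of formal vector fields invariant under an arbitrary linear group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be any group of linear transformations of a vector space $V$ in characteristic zero. We show that the formula of Shapiro and Tang for the cohomology of the $\Gamma$-invariant formal vector fields holds exactly when $V^\Gamma$ is a direct summand of $V$. For every $\Gamma$ we find the first nonzero cohomology group of positive degree, by a corrected formula whose range is sharp. We apply this to obtain the exact form of Bott's vanishing theorem.
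\end{abstract}

\section{Introduction}
Gelfand and Fuchs \cite{GF} identified the continuous cohomology of the Lie algebra of formal vector fields in $n$ variables with that of a truncated Weil algebra $W(\gl_n)_{2n}$. This cohomology vanishes in degrees $1,\dots,2n$. Its first classes, in degree $2n+1$, give the Godbillon-Vey class of a foliation and its relatives, and the truncation expresses Bott's vanishing theorem; see \cite{Fuks}.

Now let $\rho$ be a linear action of a group $\Gamma$ on a finite dimensional vector space $V$. Write $W_\rho^\Gamma$ for the Lie algebra of invariant formal vector fields, and put $n=\dim V^\Gamma$. With index theory and foliations on orbifolds in mind, Shapiro and Tang \cite{ST} proved that
\begin{equation}\label{eq:ST}
H^\bullet(W_\rho^\Gamma)\cong H^\bullet\big(W(\gl(V)^\Gamma)_{2n}\big)
\end{equation}
for finite $\Gamma$ and complex $V$, and also for finite cyclic $\Gamma$ and real $V$. They use an Euler field to pass to a Lie algebra of vector fields extended by functions with values in a Lie algebra $\fb$. Such extensions were studied by Hamasaki \cite{Ha}, and Khoroshkin \cite{Kh1} computed their cohomology for arbitrary $\fb$. His theorem and the Euler field give \eqref{eq:ST} whenever $V^\Gamma$ has an invariant complement, in particular for compact and reductive groups. Without a complement this reduction is not available, and we know of no earlier result. The problem occurs already for the cyclic group generated by a unipotent matrix.

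In this paper we put no condition on $\Gamma$ or $\rho$. The answer is governed by the largest dimension $r$ of a trivial direct summand of $V$. We prove that \eqref{eq:ST} holds if and only if $r=n$ (Theorem \ref{thm:criterion}). To correct the formula, write $V=T\oplus N$ with $T$ trivial of dimension $r$. Let $\g$ be the Lie algebra of invariant vector fields on $N$ modulo their multiples by invariant functions vanishing at the origin, and put $\h=\gl(T)\oplus\g$. We show that, for every $\Gamma$, the algebra $W(\h)_{2r}$ computes the cohomology up to degree $2r+1$ (Theorem \ref{thm:main}). Thus
\[
H^i(W_\rho^\Gamma)=0\quad(0<i\le 2r),\qquad
H^{2r+1}(W_\rho^\Gamma)\cong (S^{r+1}\h^*)^{\h}\neq0 .
\]
In all degrees, the answer of Shapiro and Tang survives as a retract, once irreducible summands are replaced by indecomposable ones and $n$ by $r$. As an application, the primary characteristic classes vanish exactly above degree $2r$.

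For every $r$ there is a cyclic group for which the corrected formula fails in degree $2r+2$. We do not compute the higher cohomology in general when $r<n$. An example shows that it is not determined by $r$, $n$, $\g$ and $\gl(V)^\Gamma$.

Our method is to work with cochains modulo translations. This is the descent familiar from the study of anomalies \cite{BDK} and of local cohomology \cite{Wi}, and we write such cochains as polynomials in the manner of \cite{BKV}. The main new step is Lemma \ref{lem:key}, which shows that a cocycle of the lowest possible degree vanishes on multiples of the invariant functions in question. The trace argument in Lemma \ref{lem:radical} comes from the theory of negligible morphisms \cite{AK}.

Section 2 contains the cohomology computations. In Section 3 we turn to characteristic classes and give the examples.

\section{Cohomology of the invariant vector fields}
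Throughout, $k$ is a field of characteristic zero, $V\ne0$ is a finite dimensional representation of $\Gamma$ over $k$, and $L=W_\rho^\Gamma$. In Section 2.1 we construct two quotients of $L$. In Section 2.2 we compare $L$ with the larger one, and in Sections 2.3 and 2.4 we express the results through Weil algebras and classifying spaces.

Let $L_j$, $j\geq-1$, consist of the fields in $L$ with homogeneous coefficients of degree $j+1$. A continuous cochain involves only finitely many $L_j$. We may therefore work with polynomial vector fields and graded duals, and we do so. All gradings of Lie algebras are bounded below and have finite dimensional pieces. We have $L_{-1}=V^\Gamma$ and $L_0=\End_\Gamma(V)$. The bracket of linear fields is minus the commutator, so a change of sign identifies $L_0$ with $\gl(V)^\Gamma$.

\subsection{The trivial summand and the Euler field}
Let $r$ be the rank of the pairing $V^\Gamma\times(V^*)^\Gamma\to k$. Choose fixed vectors $v_1,\dots,v_r$ and invariant linear forms $u_1,\dots,u_r$ with $u_i(v_j)=\delta_{ij}$. Let $T$ be the span of the $v_i$ and $N$ the common kernel of the $u_i$. Then $V=T\oplus N$, and
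\begin{equation}\label{eq:null}
\text{every invariant linear form on $N$ vanishes on $N^\Gamma$.}
\end{equation}
So $r$ is the largest dimension of a trivial summand, and $N$ is unique up to isomorphism by the Krull-Schmidt theorem. Moreover $r\le n=\dim V^\Gamma$, with equality exactly when $V^\Gamma$ has an invariant complement.

Let $R=k\oplus\m$ be the graded algebra of invariant polynomials on $N$, and $M$ the graded Lie algebra of invariant vector fields on $N$. We denote by $E\in M_0$ the Euler field of $N$. With $\cO=k[u_1,\dots,u_r]$ we have
\[
L=\cO\otimes F,\qquad F=M\oplus(R\otimes T).
\]
The field $E$ has eigenvalue $j$ on $\cO\otimes M_j$ and on $\cO\otimes R_j\otimes T$. For a Lie algebra $\fb$ we write
\[
Q(\fb)=W_T\ltimes(\cO\otimes\fb),
\]
where $W_T$ is the Lie algebra of vector fields on $T$.

\begin{lem}\label{lem:ideal}
We have $X(f)\in\m$ for all $X\in F$ and $f\in R$. The subspaces $\m M\subset M$ and $\m L\subset L$ are ideals, and
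\[
L/\m L=Q(\g),\qquad\text{where }\ \g=M/\m M.
\]
\end{lem}
\begin{proof}
Elements of $R\otimes T$ annihilate $R$. For $X\in M$, the value of $X(f)$ at the origin is the pairing of the invariant form $df(0)$ with the fixed vector $X(0)$, which is zero by \eqref{eq:null}. The identity $[X,fY]=X(f)Y+f[X,Y]$ now shows that both subspaces are ideals. The quotient $L/\m L$ is $\cO\otimes(\g\oplus T)$, and it has the bracket of $Q(\g)$ because $M$ annihilates $\cO$.
\end{proof}

Let $\s_N$ be the Lie algebra of the semisimple associative algebra $\End_\Gamma(N)/\rad\End_\Gamma(N)$, and put $\s=\gl(T)\oplus\s_N$.

\begin{lem}\label{lem:radical}
The composition of the projections $M\to M_0\to\s_N$ is a Lie algebra homomorphism. It vanishes on $\m M$ and has a homomorphic section with values in $M_0$. Furthermore, $\s$ is the Lie algebra of $\End_\Gamma(V)/\rad\End_\Gamma(V)$.
\end{lem}
\begin{proof}
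In characteristic zero the radical of a unital algebra of matrices is the kernel of its trace form. Take $v\in M_{-1}$, $\mu\in M_1$ and $b\in\End_\Gamma(N)$. We regard $\mu$ as an equivariant quadratic map $N\to N$, with derivative $\mu'(x)$ at $x$. Then $x\mapsto\tr(b\,\mu'(x))$ is an invariant linear form, so it vanishes at $v$ by \eqref{eq:null}. Hence $[v,\mu]=\mu'(v)$ lies in the radical, which proves the first claim.

The degree zero part of $\m M$ is spanned by the fields $fv=[v,fE]$ with $f\in R_1$ and $v\in M_{-1}$, so it lies in the radical too. The section exists by Wedderburn's principal theorem. Finally, by \eqref{eq:null} every composition of equivariant maps $T\to N\to T$ is zero. Thus both off-diagonal blocks of $\End_\Gamma(V)$ lie in the kernel of the trace form, and the last claim follows.
\end{proof}

Fixing a section, we obtain homomorphisms
\begin{equation}\label{eq:retract}
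Q(\s_N)\longrightarrow L\longrightarrow Q(\g)\longrightarrow Q(\s_N)
\end{equation}
whose composition is the identity.

\subsection{Translations and local cochains}
In this subsection $\cL$ is either $L$ or $Q(\g)$. We write $\cL=\cO\otimes\cF$, where $\cF$ is $F$ or $F/\m F$ respectively. The group $GL(T)$ acts on $\cL$, and its Lie algebra is contained in $\cL$.

For $p\in T^*$, let $e^p$ be the exponential series of the linear function $p$. A $q$-cochain $\omega$ is determined by its values
\[
\omega(e^{p_1}X_1,\dots,e^{p_q}X_q),\qquad X_a\in\cF.
\]
This identifies $C^q(\cL)$ with the polynomial functions of $p_1,\dots,p_q$ that take values in $(\cF^*)^{\otimes q}$ and are alternating under simultaneous permutations of the $p_a$ and $X_a$. We call such a function a symbol.

For $q\ge1$, let $D^q(\cL)$ be the space of alternating symbols defined only on the subspace $p_1+\dots+p_q=0$ and satisfying
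\begin{equation}\label{eq:det}
\omega(e^{gp_1}gX_1,\dots,e^{gp_q}gX_q)
=\det(g)^{-1}\omega(e^{p_1}X_1,\dots,e^{p_q}X_q)
\end{equation}
for all $g\in GL(T)$. Put $D^q=0$ for $q\le0$. Since $[e^p\cF,e^{p'}\cF]\subset e^{p+p'}\cF$, the Chevalley-Eilenberg formula makes $D^\bullet(\cL)$ a complex. Pulling back identifies $D^\bullet(Q(\g))$ with the subcomplex of $D^\bullet(L)$ of symbols that vanish as soon as one $X_a$ lies in $\m F$.

\begin{lem}\label{lem:descent}
For $i>0$ there is an isomorphism $H^i(\cL)\cong H^{i-r}(D^\bullet(\cL))$, compatible with the map $L\to Q(\g)$.
\end{lem}
\begin{proof}
Write $C=C^\bullet(\cL)$. Let $\iota_j$ and $\theta_j=d\iota_j+\iota_jd$ be the contraction and the Lie derivative along $v_j$, and let $\epsilon_j$ be the dual basis of $T^*$. On the graded tensor product $\wedge^\bullet T^*\otimes C$ consider the $GL(T)$-equivariant operators
\[
\iota=\sum\epsilon_j\iota_j,\qquad\delta=\sum\epsilon_j\theta_j .
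\]
The operator $\iota$ is even and nilpotent. We have $[\iota,d]=\delta$, and $[\iota,\delta]=0$ because $T$ is abelian. Hence $e^\iota d\,e^{-\iota}=d+\delta$, and the cohomology of $d+\delta$ is $\wedge^\bullet T^*\otimes H^\bullet(\cL)$.

All these spaces are rational $GL(T)$-modules, so taking invariants commutes with taking cohomology. Since $\gl(T)\subset\cL$, the action on $H^\bullet(\cL)$ is trivial. The invariant part of $(\wedge^\bullet T^*\otimes C,\,d+\delta)$ therefore has cohomology $H^\bullet(\cL)$. The direct summand $\wedge^\bullet T^*\otimes C^0$ of this complex accounts for $H^0(\cL)$, and the complementary summand $\wedge^\bullet T^*\otimes C^{>0}$ accounts for the rest.

On symbols, $\theta_j$ is multiplication by $-(p_1+\dots+p_q)(v_j)$. So for $q\geq1$ the module $(\cL^*)^{\otimes q}$ is free over $k[\theta_1,\dots,\theta_r]$, and $C^q$ is a direct summand of it. The cohomology of the Koszul differential $\delta$ on $\wedge^\bullet T^*\otimes C^q$ is thus concentrated in exterior degree $r$. It follows that the projection
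\[
\wedge^\bullet T^*\otimes C^{>0}\longrightarrow
\wedge^rT^*\otimes\Big(C^{>0}\Big/\sum_j\theta_jC^{>0}\Big)
\]
is a quasi-isomorphism. Dividing by the $\theta_j$ restricts a symbol to $\sum p_a=0$, and invariance in the target is condition \eqref{eq:det}. Every step commutes with pulling back along $L\to Q(\g)$.
\end{proof}

\begin{lem}\label{lem:span}
An element of $D^q(\cL)$ vanishes at $(p_1,\dots,p_q)$ unless these forms span $T^*$. In particular $D^q(\cL)=0$ for $q\le r$.
\end{lem}
\begin{proof}
Suppose that all $p_a$ vanish on some nonzero $v\in T$. Let $g\in GL(T)$ double $v$ and fix a complementary hyperplane pointwise. Then $g$ fixes the $p_a$, and it is diagonalizable on $\cF$ with eigenvalues $1$ and $2$. For eigenvectors $X_a$, equation \eqref{eq:det} reads $2^w\omega=2^{-1}\omega$ with $w\geq0$, so this value of $\omega$ is zero. For the last claim, $q$ forms with sum zero span a space of dimension at most $q-1$.
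\end{proof}

We now examine the first degree in which $D^\bullet$ can be nonzero.

\begin{lem}\label{lem:key}
If $\omega\in D^{r+1}(L)$ and $d\omega\in D^{r+2}(Q(\g))$, then $\omega\in D^{r+1}(Q(\g))$.
\end{lem}
\begin{proof}
Fix $p_0,\dots,p_r$ with sum zero, and define a multilinear form on $F$ by
\[
B(X_0,\dots,X_r)=\omega(e^{p_0}X_0,\dots,e^{p_r}X_r).
\]
We must show that $B$ vanishes when an argument lies in $\m F$. By Lemma \ref{lem:span} we may assume that the $p_a$ span $T^*$. Every linear relation among them is then a multiple of $\sum p_a=0$.

For $Y\in F$, expand $d\omega(Y,e^{p_0}X_0,\dots,e^{p_r}X_r)$. A term in which $Y$ is not bracketed contains $Y=e^0Y$ and $r$ other arguments whose exponents add up to zero. It vanishes by Lemma \ref{lem:span}. (For $r=0$ there are no such terms.) The hypothesis on $d\omega$ therefore gives
\begin{equation}\label{eq:inv}
\sum_{a=0}^rB\big(X_0,\dots,[Y,X_a]+Y(p_a)X_a,\dots,X_r\big)=0
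\end{equation}
whenever $Y$ or one of the $X_a$ lies in $\m F$.

Call the elements of $M$ vertical and those of $R\otimes T$ horizontal. It is enough to consider arguments $X_a$ that are vertical or horizontal and satisfy $[E,X_a]=w_aX_a$. We use induction on the number $t$ of vertical arguments. So assume the claim for tuples with fewer than $t$ of them, which is no assumption if $t=0$. Let $(X_a)$ have $t$ vertical arguments, and let $f\in\m$ be homogeneous of degree $j\ge1$.

First take $Y=fv$ with $v\in T$. Then
\[
[Y,X_a]+Y(p_a)X_a=-X_a(f)\,v+p_a(v)\,fX_a .
\]
If $X_a$ is horizontal, then $X_a(f)=0$. If it is vertical, then $X_a(f)v$ is a horizontal element of $\m F$ by Lemma \ref{lem:ideal}, and its contribution to \eqref{eq:inv} vanishes by induction. As $v$ is arbitrary, we obtain
\[
\sum_aB(X_0,\dots,fX_a,\dots,X_r)\,p_a=0 .
\]
So the number $B(X_0,\dots,fX_a,\dots,X_r)$ does not depend on $a$. We denote it by $B_f(X_0,\dots,X_r)$, and it remains to show that it is zero.

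Next take $Y=E$ and apply \eqref{eq:inv} to $(fX_0,X_1,\dots,X_r)$. This shows that $B_f(X_0,\dots,X_r)=0$ unless $\sum w_a=-j$, which we now assume.

Finally take $Y=fE$. Here $Y(p_a)=0$ and $[Y,X_a]=w_afX_a-X_a(f)E$. Let $\nu$ be the number of indices with $X_a=E$. For these indices $X_a(f)=jf$, so \eqref{eq:inv} becomes
\[
-j(1+\nu)\,B_f(X_0,\dots,X_r)
=\sum_{\substack{X_a\text{ vertical}\\ X_a\ne E}}
B_{X_a(f)}(X_0,\dots,X_{a-1},E,X_{a+1},\dots,X_r).
\]
Each $X_a(f)$ is a homogeneous element of $\m$. Each tuple on the right has $t$ vertical arguments, of which $\nu+1$ are equal to $E$. Descending induction on $\nu$, for all $f$ at once, gives $B_f=0$.
\end{proof}

\begin{prop}\label{prop:compare}
The map $H^i(Q(\g))\to H^i(L)$ is bijective for $i\le 2r+1$ and injective for $i=2r+2$.
\end{prop}
\begin{proof}
By Lemmas \ref{lem:span} and \ref{lem:key}, the complex $D^\bullet(L)/D^\bullet(Q(\g))$ has no cohomology in degrees $\le r+1$. Apply the long exact sequence and Lemma \ref{lem:descent}.
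\end{proof}

\subsection{Weil algebras}
We write the Weil algebra of $\fb$ as $W(\fb)=\wedge^\bullet\fb^*\otimes S^\bullet\fb^*$, where the second factor is generated by the curvature elements, of degree two. Its truncation $W(\fb)_{2m}$ is the quotient by the ideal $J=\wedge^\bullet\fb^*\otimes S^{>m}\fb^*$. Since $W(\fb)$ is acyclic, $H^i(W(\fb)_{2m})=H^{i+1}(J)$ for $i>0$. The ideal $J$ begins in degree $2m+2$, where its cocycles are the invariant polynomials. Hence
\begin{equation}\label{eq:low}
\begin{split}
H^i(W(\fb)_{2m})&=0\qquad(0<i\le2m),\\
H^{2m+1}(W(\fb)_{2m})&=(S^{m+1}\fb^*)^{\fb}.
\end{split}
\end{equation}

A linear map $\pi$ from a Lie algebra $\cL$ to $\fb$ induces a map of differential graded algebras $W(\fb)\to C^\bullet(\cL)$, the Weil map. It is $\pi^*$ on the exterior generators. On the curvature elements it is dual to $\Omega(X,Y)=[\pi X,\pi Y]-\pi[X,Y]$.

The next lemma is the Euler field argument of \cite[Lemma 2.1]{ST}.

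\begin{lem}\label{lem:euler}
Suppose that $X\in\fb$ has degree zero and acts diagonally on $\fb$. Then the cohomology of $C^\bullet(\fb)$ and of $W(\fb)_{2m}$ is computed by their $X$-invariant subcomplexes. If the eigenvalues are nonnegative integers, then restriction to the centralizer $\fb^X$ is a quasi-isomorphism on both complexes.
\end{lem}
\begin{proof}
Contraction with $X$ preserves $J$, so in both complexes it is a homotopy between the action of $X$ and zero. For nonnegative eigenvalues, restriction maps the invariant subcomplexes isomorphically onto $C^\bullet(\fb^X)$ and $W(\fb^X)_{2m}$.
\end{proof}

Applied to the Euler field of $V$, the lemma shows that $H^\bullet(L)$ is computed by the cochains of weight zero. Since $\dim L_{-1}=n$, these involve only $L_{-1},\dots,L_n$. In particular $H^\bullet(L)$ is always finite dimensional.

Consider the projection $Q(\fb)\to\gl(T)\oplus\fb$ that takes the linear part of a vector field and the constant term of a function. We use the following theorem of Khoroshkin \cite{Kh1}; see also \cite[\S2.1]{Kh2}.

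\begin{prop}\label{prop:Kh}
Let $\fb$ be a finite dimensional or graded Lie algebra. The Weil map of this projection induces a quasi-isomorphism
\[
W(\gl(T)\oplus\fb)_{2r}\longrightarrow C^\bullet(Q(\fb)),
\]
which is an isomorphism on the $\gl(T)$-basic subcomplexes.
\end{prop}
\begin{proof}
We only explain why the graded case follows from the finite dimensional one, for which we refer to the papers cited. The curvature $\Omega$ pairs $T$ with $(S^2T^*\otimes T)\oplus(T^*\otimes\fb)$ by differentiation, and does not involve the bracket of $\fb$. So the map of basic subcomplexes, as a linear map, depends only on the vector space $\fb^*$. It is the direct limit of the corresponding maps for the finite dimensional subspaces of $\fb^*$, and is therefore bijective. In the Hochschild-Serre spectral sequences for $\gl(T)$, the $E_1$ term on either side is $H^\bullet(\gl(T))$ tensored with the basic subcomplex. Hence the Weil map is a quasi-isomorphism.
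\end{proof}

Put $\h=\gl(T)\oplus\g$, and let
\[
\chi:W(\h)_{2r}\longrightarrow C^\bullet(Q(\g))\longrightarrow C^\bullet(W_\rho^\Gamma)
\]
be the resulting map. We can now state the general result.

\begin{thm}\label{thm:main}
Let $\Gamma$ be any group, and let $V\neq0$ be any finite dimensional representation of $\Gamma$ over a field of characteristic zero.
\begin{enumerate}
\item The map $\chi$ is bijective on $H^i$ for $i\le2r+1$ and injective on $H^{2r+2}$. Thus $H^i(W_\rho^\Gamma)=0$ for $0<i\le2r$, and
\[
H^{2r+1}(W_\rho^\Gamma)\cong(S^{r+1}\h^*)^{\h}\ne0 .
\]
\item The map $\chi$ is a quasi-isomorphism if $r=n$, and also if $N$ has no nonconstant invariant polynomial of degree $\le n+1$.
\item The graded algebra $H^\bullet(W(\s)_{2r})$ is a retract of $H^\bullet(W_\rho^\Gamma)$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (1), apart from the nonvanishing, follows from Propositions \ref{prop:compare} and \ref{prop:Kh} together with \eqref{eq:low}. By Lemma \ref{lem:radical} there is a surjection $\h\to\s$, and the trace on $V$ is a nonzero character of $\s$. Its $(r+1)$-st power gives a nonzero element of $(S^{r+1}\h^*)^\h$.

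For (2), we must show that $L\to Q(\g)$ induces an isomorphism in cohomology. If $r=n$, then $M_{-1}=0$. So $E$ has nonnegative eigenvalues on $L$ and positive ones on $\m L$, and the centralizers of $E$ in $L$ and $Q(\g)$ coincide. Now apply Lemma \ref{lem:euler}. Under the second hypothesis, $\m L\subset\bigoplus_{j>n}L_j$. Then $L$ and $Q(\g)$ have the same cochains of weight zero for the Euler field of $V$.

Part (3) follows from \eqref{eq:retract} and Proposition \ref{prop:Kh} for $\s_N$.
\end{proof}

We return to formula \eqref{eq:ST}. The curvature of the projection $L\to L_0$ pairs $L_{-1}$ with $L_1$, and $\dim L_{-1}=n$. For every $\Gamma$ its Weil map therefore factors through a map
\[
\chi_0:W(\gl(V)^\Gamma)_{2n}\longrightarrow C^\bullet(W_\rho^\Gamma).
\]

\begin{thm}\label{thm:criterion}
For $\Gamma$ and $V$ as in Theorem \ref{thm:main}, the following are equivalent.
\begin{enumerate}
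\item The subspace $V^\Gamma$ has a $\Gamma$-invariant complement.
\item The map $\chi_0$ is a quasi-isomorphism.
\item For some Lie algebra $\fb$, the graded vector spaces $H^\bullet(W_\rho^\Gamma)$ and $H^\bullet(W(\fb)_{2n})$ are isomorphic.
\item $H^i(W_\rho^\Gamma)=0$ for $0<i\le2n$.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (1). Then $r=n$, and $E$ has nonnegative eigenvalues on $L$ and on $L_0$. Its centralizers are $Q(M_0)$ and $\gl(T)\oplus M_0$. By Lemma \ref{lem:euler}, restriction to the centralizers is a quasi-isomorphism on the source and on the target of $\chi_0$. These restrictions intertwine $\chi_0$ with the map of Proposition \ref{prop:Kh} for $\fb=M_0$, which proves (2).

Clearly (2) implies (3), and (3) implies (4) by \eqref{eq:low}. Finally $H^{2r+1}(W_\rho^\Gamma)\neq0$ by Theorem \ref{thm:main}. So (4) forces $r\geq n$, which is (1).
\end{proof}

\begin{cor}
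\begin{enumerate}
\item For the cyclic group generated by $\gamma\in GL(V)$, formula \eqref{eq:ST} holds if and only if $\ker(\gamma-1)^2=\ker(\gamma-1)$.
\item Formula \eqref{eq:ST} holds for all finite dimensional representations of $\Gamma$ if and only if they are all completely reducible.
\end{enumerate}
\end{cor}
\begin{proof}
In (1), $n$ counts the Jordan blocks with eigenvalue $1$, and $r$ counts those of size one. In (2), sufficiency is clear. A nonsplit extension of $V_2$ by $V_1$ gives, by the isomorphism $\operatorname{Ext}^1(V_2,V_1)=\operatorname{Ext}^1(V_2\otimes V_1^*,k)$, a representation with a trivial line that is not a summand. Its fixed subspace is then not a summand either.
\end{proof}

\subsection{Classifying spaces and the real case}
Let $k=\mathbb{R}$ or $\mathbb{C}$, and write $N=\bigoplus m_\alpha N_\alpha$ with the $N_\alpha$ indecomposable and pairwise nonisomorphic. The quotient $\mathbb{D}_\alpha$ of $\End_\Gamma(N_\alpha)$ by its radical is a division algebra, and $\s_N=\bigoplus\gl_{m_\alpha}(\mathbb{D}_\alpha)$. Put
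\[
G_\alpha=\begin{cases}
U_{m_\alpha}&\text{if }\mathbb{D}_\alpha=k,\\
U_{m_\alpha}\times U_{m_\alpha}&\text{if }k=\mathbb{R},\ \mathbb{D}_\alpha=\mathbb{C},\\
U_{2m_\alpha}&\text{if }k=\mathbb{R},\ \mathbb{D}_\alpha=\mathbb{H},
\end{cases}
\qquad G=U_r\times\prod_\alpha G_\alpha .
\]
Give $BG$ the product of the Schubert cell structures, and let $X_\rho^\Gamma\subset EG$ be the preimage of the $2r$-skeleton.

\begin{cor}
As a graded vector space, $H^\bullet(X_\rho^\Gamma;k)$ is a direct summand of $H^\bullet(W_\rho^\Gamma)$. The two are isomorphic if $V$ is completely reducible.
\end{cor}
\begin{proof}
The complex Lie algebra $\s\otimes_k\mathbb{C}$ is the complexified Lie algebra of $G$. For a product of unitary groups, the truncated Weil algebra and the preimage of the skeleton have the same complex cohomology \cite[proof of Theorem 2.10]{ST}. The first claim thus follows from Theorem \ref{thm:main}(3). In the completely reducible case $r=n$ and $\s=\gl(V)^\Gamma$, and Theorem \ref{thm:criterion} applies.
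\end{proof}

For finite groups this includes the quaternionic case left aside in \cite{ST}, which also follows from the complex case by extension of scalars.

\section{Characteristic classes and examples}
We now use the computations above to find which primary characteristic classes are nonzero. We then show that the range in Theorem \ref{thm:main}(1) cannot be enlarged.

\subsection{Bott vanishing}
The projection $L\to\s$ is $\s$-equivariant and is the identity on $\s$. It therefore defines a Chern-Weil homomorphism
\[
c:(S^\bullet\s^*)^{\s}\longrightarrow H^{2\bullet}(W_\rho^\Gamma,\s).
\]
Over $\mathbb{C}$, its image is generated by the Chern classes of the factors $\gl_r$ and $\gl_{m_\alpha}$ of $\s$. Counting the constant vector fields, as in the construction of $\chi_0$, shows that these classes and their products vanish above degree $2n$. The true bound is $2r$.

\begin{thm}
For every $\Gamma$, the kernel of $c$ is exactly $(S^{>r}\s^*)^{\s}$.
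\end{thm}
\begin{proof}
Take $\s_N$-basic elements in the isomorphism of $\gl(T)$-basic subcomplexes given by Proposition \ref{prop:Kh}. This shows that $C^\bullet(Q(\s_N),\s)$ is the truncated algebra $(S^\bullet\s^*)^\s/(S^{>r}\s^*)^\s$, with zero differential. The map $c$ is the pullback of this truncation along $L\to Q(\s_N)$. By \eqref{eq:retract}, the pullback is injective on relative cohomology.
\end{proof}

For instance, if $V$ has no trivial summand, then $c$ vanishes in all positive degrees, however large $V^\Gamma$ may be.

\subsection{The next degree}
Both examples use the following calculation. On a space with coordinates $x,y_1,\dots,y_m$ and Euler field $E$, we have
\[
\Big[y_i\partial_x,\ a\partial_x+\sum_jb_j\partial_{y_j}\Big]
=(y_i\partial_xa-b_i)\partial_x+\sum_jy_i(\partial_xb_j)\partial_{y_j}.
\]
So the vector fields commuting with all $y_i\partial_x$ are exactly those of the form
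\begin{equation}\label{eq:shear}
f(y)\partial_x+g(y)E .
\end{equation}

\begin{prop}\label{prop:sharp}
For any $r\geq0$, let $\Gamma$ be generated by the transvection $(u,x,y)\mapsto(u,x+y,y)$ of $k^r\oplus k^2$. Then
\[
\dim H^{2r+2}(W_\rho^\Gamma)>\dim H^{2r+2}(W(\h)_{2r}).
\]
\end{prop}
\begin{proof}
Here $T=k^r$ and $N=k^2$. A polynomial field is invariant if and only if it commutes with $y\partial_x$. By \eqref{eq:shear}, $L$ is the free $k[u,y]$-module on $\partial_{u_1},\dots,\partial_{u_r},\partial_x,E$, and $\g$ is spanned by $\partial_x$ and $E$. Lemma \ref{lem:euler}, applied to $-E$, lets us replace $\h$ in the Weil algebra by $\h_0=\gl_r\oplus\gl_1$. Its ring of invariant polynomials is $I=k[c_0,c_1,\dots,c_r]$, where $c_0$ has degree $1$ and $c_i$ has degree $i$ for $i\geq1$. Theorem \ref{thm:main} gives $H^{2r+1}(L)\cong I_{r+1}$.

We first compute $H^{2r+2}(W(\h_0)_{2r})=H^{2r+3}(J)$. The parts of $J$ in degrees $2r+2$ and $2r+3$ are $S^{r+1}\h_0^*$ and $\h_0^*\otimes S^{r+1}\h_0^*$. So this group is the kernel of the multiplication map
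\[
H^1(\h_0;S^{r+1}\h_0^*)=I_1\otimes I_{r+1}\longrightarrow I_{r+2}.
\]
For $r=0$ the kernel is zero. For $r\geq1$ the space $I_1$ is spanned by $c_0$ and $c_1$, and the kernel is isomorphic to $I_r$. In both cases its dimension is less than $\dim I_{r+1}$, since for $r\ge1$ we have $c_1^{r+1}\notin c_0I_r$. It is therefore enough to prove that
\begin{equation}\label{eq:jump}
\dim H^{2r+2}(L)\geq\dim H^{2r+1}(L).
\end{equation}

To do so, we deform the generator over $\Lambda=k[[s]]$ to
\[
\gamma_s(u,x,y)=(u,\,x+y,\,(1+s)y).
\]
Let $\widetilde L_j$ be the $\Lambda$-module of $\gamma_s$-invariant fields of degree $j$. It is the kernel of an endomorphism of a free module of finite rank, hence a direct summand. So $\widetilde L_j/s\widetilde L_j$ embeds in $L_j$.

Over $k((s))$, the map $\gamma_s$ fixes the $u_i$ and $x'=x-y/s$, and multiplies $y$ by $1+s$, which is not a root of unity. In the coordinates $u,x',y$, the invariant fields form the free $k((s))[u,x']$-module on $\partial_{u_1},\dots,\partial_{u_r},\partial_{x'},y\partial_y$. Comparing dimensions, we find $\widetilde L_j/s\widetilde L_j=L_j$.

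The weight zero cochains of $\widetilde L$ form a finite complex of free $\Lambda$-modules of finite rank, whose reduction modulo $s$ computes $H^\bullet(L)$. This complex is a direct sum of one-term complexes $\Lambda$ and two-term complexes $s^a:\Lambda\to\Lambda$. Over $k((s))$ the representation has a trivial summand of dimension $r+1$. By Theorem \ref{thm:main}, there is thus no one-term summand in degree $2r+1$. Nor is there a two-term summand with $a>0$ in degrees $2r$ and $2r+1$: for $r\ge1$ we have $H^{2r}(L)=0$, and for $r=0$ the differential vanishes in degree zero. So all of $H^{2r+1}(L)$ comes from two-term summands with $a>0$ in degrees $2r+1$ and $2r+2$. Each of them contributes also to $H^{2r+2}(L)$, which proves \eqref{eq:jump}.
\end{proof}

The last example shows that no formula in terms of the data used in this paper can hold in all degrees.

\begin{prop}
For every $m\geq1$ there is a linear group with $r=0$, $n=1$, $\gl(V)^\Gamma=\gl_1$ and $\g$ the nonabelian two dimensional Lie algebra, for which
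\[
\sum_i\dim H^i(W_\rho^\Gamma)\,t^i=(1+t)(1+mt^2).
\]
\end{prop}
\begin{proof}
Let $\Gamma$ consist of the transformations
\[
(x,y_1,\dots,y_m)\mapsto\Big(x+\sum a_iy_i,\ \pm y_1,\dots,\pm y_m\Big),
\qquad a_i\in k,
\]
with independent signs. Then $R=k[y_1^2,\dots,y_m^2]$, and $L=R\partial_x\oplus RE$ by \eqref{eq:shear}. This gives the stated $r$, $n$, $\gl(V)^\Gamma$ and $\g$. The space $L_1$ has the basis $y_i^2\partial_x$. The complex of weight zero cochains is $\wedge^\bullet L_0^*\otimes(k\oplus L_{-1}^*\otimes L_1^*)$, and its differential is zero because $L_0=kE$ and $[L_{-1},L_1]=0$.
\end{proof}

\end{document}
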